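\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\ms}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Sharp wellposedness criteria]{Sharp criteria for strong existence and pathwise uniqueness in infinite Brownian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider infinitely many ordered Brownian particles on the line, where the local time of each collision is shared between the two particles in prescribed proportions. The proportions may depend arbitrarily on the rank, and they assign a mass to each particle. For bounded drifts, and diffusion coefficients bounded above and away from zero, we prove that pathwise uniqueness holds if and only if the total mass is infinite. No condition is placed on the initial data or on the local times. For infinite mass we characterize the initial data from which a solution exists. For finite mass, solutions exist from all initial data, and we classify them by the motion of the centre of mass. In particular, when the upper particle always receives a share $p<1$, uniqueness holds exactly for $p\le 1/2$, which settles a problem of Banerjee, Budhiraja and Rudzis. For $p\le1/2$ and unit diffusion coefficients we also compute the exact lifetime of the solution.
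\end{abstract}

\maketitle

\section{Introduction}

This article determines when the system
\begin{equation}\label{eq:main}
X_j(t)=x_j+g_jt+\sigma_jB_j(t)+p_{j-1}L_{j-1}(t)-q_jL_j(t),\qquad t\ge0,\quad j\in\NN,
\end{equation}
has a solution, and how many solutions it has. The initial positions satisfy $x_1\le x_2\le\cdots$, the $B_j$ are independent standard Brownian motions, and $p_j=1-q_j\in[0,1)$. The collision local time $L_j$ keeps $X_j$ below $X_{j+1}$, and $L_0\equiv0$. We call the case $p_j\equiv p$, $\sigma_j\equiv1$ the \emph{homogeneous model}, and there we write $q=1-p$.

\subsection{Background}
For $p_j\equiv1/2$, equation \eqref{eq:main} describes the order statistics of a rank-based diffusion, such as the infinite Atlas model \cite{PP,IKS}. Finite systems with unequal shares were constructed by Karatzas, Pal and Shkolnikov \cite{KPS}, using the Skorokhod map of Harrison and Reiman \cite{HR}. The homogeneous model with $p\neq1/2$ has been studied in connection with KPZ universality \cite{SS,WFS,BBR2}.

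Sarantsev \cite{Sar1} obtained a solution of the infinite system as a monotone limit of finite systems when $p_j\ge1/2$ and the initial data grow sufficiently fast. This is the \emph{approximative solution}. The question of uniqueness was left open there. For $p=0$, a solution is given by a last-passage formula \cite{WFS}.

The closest work is that of Banerjee, Budhiraja and Rudzis \cite{BBR} on the homogeneous model with bounded drifts. For $p<1/2$ they prove pathwise uniqueness, and they show that $x_n/\sqrt n\to\infty$ is necessary for existence. They construct a solution when $g\in\ell^2$ and $\sum_n\PP(x_n\le n^\chi)<\infty$ for some $\chi>1/2$. For $p\ge1/2$ their uniqueness theorems are conditional. If $\liminf_n x_n/\sqrt n>0$, there is at most one solution such that, for every $T$,
\begin{equation}\label{eq:L1}\tag{L.1}
\limsup_{n\to\infty}\ \sup_{s\le T}\frac{qL_n(s)-pL_{n-1}(s)}{1\vee x_n}\le0\quad\text{a.s.}
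\end{equation}
If $p>1/2$ and $\limsup_n x_n/\sqrt n=\infty$, there is at most one solution such that, for every $T$,
\begin{equation}\label{eq:L2}\tag{L.2}
(q/p)^nL_n(T)\to0\quad\text{a.s.}
\end{equation}
Their later uniqueness theorem for two-sided systems \cite{BBR2} also assumes a condition of the type \eqref{eq:L2}.

\subsection{Goals and challenges}
Two questions remain after \cite{BBR}. The first is whether the conditions on the local times are needed. In \cite[Remark 2.8]{BBR} it is suggested that a heavy particle at infinity might produce further solutions, and this is posed as an open problem. The second question is exactly which initial data admit a solution. An extension to rank-dependent $p_j$ is also proposed in \cite[Remark 2.14]{BBR}.

The method of \cite{BBR} is to show that no infinite chain of collisions reaches a given particle. Chains of length $n$ are controlled by Brownian last-passage percolation, whose spatial scale is $\sqrt n$. At $p=1/2$, however, solutions exist from data growing barely faster than $\sqrt{\log n}$. For such data we need to estimate the size of the influence of remote particles, without showing that it vanishes. We must also show that an arbitrary solution keeps its remote particles far away.

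\subsection{Our contributions}
When all $p_j$ are positive, define masses by $m_1=1$ and $m_{j+1}p_j=m_jq_j$. Theorems \ref{thm:inf} and \ref{thm:fin} show that \emph{pathwise uniqueness holds if and only if $\sum_jm_j=\infty$}, and they give a necessary and sufficient condition for existence. They are stated in a form that also covers vanishing $p_j$. For finite mass, Theorem \ref{thm:class} describes all solutions.

In the homogeneous model with bounded drifts, the results read as follows.
\begin{itemize}
\item For $p<1/2$, the necessary condition $x_n/\sqrt n\to\infty$ is also sufficient for existence.
\item For $p=1/2$, uniqueness is unconditional, and a solution exists if and only if $x_n/\sqrt{\log n}\to\infty$. Sufficiency in this case is due to \cite{Sar1}.
\item For $1/2<p<1$, every initial configuration admits uncountably many solutions, with different laws.
\end{itemize}
For $p\le1/2$, Theorem \ref{thm:life} gives the exact time up to which the solution exists.

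\subsection{Proof techniques}
Section \ref{sec:ptw} records consequences of Sarantsev's comparison theorems \cite{Sar2}. It also recalls that local times cancel in mass-weighted sums. This cancellation is used for linear sums in \cite{Sar2,BBR} and for a Hopf--Cole transform in \cite{BBR2}.

The main estimate is in Section \ref{sec:prop}. We cut the ranks into blocks and apply a truncated energy estimate, in the style of De Giorgi and Stampacchia, to the difference of the exponentials of two solutions. For a sequence $\ell_n$ determined by the masses, it shows that particle $n$ has negligible influence over a short time if it stays above a multiple of $\sqrt{\ell_n}$. Section \ref{sec:packed} shows that $n$ particles started from one point spread downwards on the same scale $\sqrt{\ell_n}$. Hence particle $n$ cannot come much lower without driving the first particle far down. This way of obtaining an a priori bound from the mere existence of a solution is taken from \cite[Lemma 6.2]{BBR}, where $p<1/2$. Section \ref{sec:inf} combines the two estimates.

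Section \ref{sec:fin} treats finite mass, using a maximum principle and a second energy estimate. The lifetime is found in Section \ref{sec:life} by comparison with stationary systems of product form. Such comparisons are classical for exclusion processes \cite{Rost}. Here we combine them with a self-similar change of time.

\section{Strong existence and pathwise uniqueness}\label{sec:results}

Throughout, $p_j=1-q_j\in[0,1)$ are arbitrary, and for some $K\ge1$,
\begin{equation}\label{eq:standing}
|g_j|\le K,\qquad K^{-1}\le\sigma_j\le K,\qquad j\in\NN .
\end{equation}
We work on a space $(\Omega,\clf,\{\clf_t\},\PP)$ satisfying the usual conditions. The $B_j$ are adapted, and their increments after time $t$ are jointly independent of $\clf_t$. The sequence $x=\{x_j\}$ is non-decreasing and $\clf_0$-measurable. Put $V_j(t)=g_jt+\sigma_jB_j(t)$.

\begin{definition}\label{def:sol}
Let $N\in\NN\cup\{\infty\}$. A \emph{solution with $N$ particles} is a family of continuous adapted real processes $X_j,L_j$, indexed by the positive integers $j\le N$, such that:
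\begin{enumerate}[label=P\arabic*.]
\item equation \eqref{eq:main} holds for each $j$, with $L_0\equiv0$, and with $L_N\equiv0$ if $N<\infty$;
\item $X_j\le X_{j+1}$ for $j<N$;
\item for $j<N$, $L_j$ is non-decreasing, $L_j(0)=0$, and $\int(X_{j+1}-X_j)\,dL_j=0$.
\end{enumerate}
For a bounded stopping time $\zeta$, a \emph{solution on $[0,\zeta]$} is stopped at $\zeta$ and satisfies P1--P3 up to that time. Unless stated otherwise, $N=\infty$ and the time interval is $[0,\infty)$.
\end{definition}

Since the space and the Brownian motions are given in advance, these are strong solutions in the sense of \cite{BBR}. For finite $N$ there is exactly one solution, which we denote by $(X^N,L^N)$.

\begin{definition}
If $X^N_j$ converges as $N\to\infty$, for each $j$ and locally uniformly on a time interval starting at $0$, the limit $X^\infty$ is called the \emph{approximative solution} on that interval.
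\end{definition}

Our criteria are expressed through the sequences
\begin{equation}\label{eq:alpha}
\alpha_1=1,\qquad \alpha_{j+1}=1+\frac{p_j}{q_j}\,\alpha_j,\qquad \ell_n=\sum_{j=1}^n\frac1{\alpha_j},\qquad \ell_\infty=\lim_n\ell_n .
\end{equation}
If all $p_j>0$, let $m_1=1$, $m_{j+1}=m_jq_j/p_j$ and $M_n=\sum_{j\le n}m_j$. Then $\alpha_j=M_j/m_j$, so
\begin{equation}\label{eq:M}
M_n=\prod_{j=2}^n(1-1/\alpha_j)^{-1}.
\end{equation}
Thus $\ell_\infty=\infty$ if and only if the total mass $M_\infty$ is infinite.

\begin{theorem}[Infinite mass]\label{thm:inf}
Suppose that $\ell_\infty=\infty$.
\begin{enumerate}[label=(\roman*)]
\item If $X$ is a solution on $[0,\zeta]$, then a.s.\ $X^\infty$ exists and equals $X$ on $[0,\zeta]$. In particular, pathwise uniqueness holds for all initial data.
\item A solution on $[0,\infty)$ exists if and only if $x_n/\sqrt{\ell_n}\to+\infty$ a.s.
\end{enumerate}
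\end{theorem}

\begin{theorem}[Finite mass]\label{thm:fin}
Suppose that $\ell_\infty<\infty$. For all initial data, $X^\infty$ exists on $[0,\infty)$, and there are uncountably many solutions with pairwise different laws.
\end{theorem}

To describe these solutions, assume that all $p_j>0$. This loses nothing, as explained at the end of Section \ref{sec:fin}. Write
\[
\ms y_n=\sum_{j\le n}m_jy_j,\qquad \ms y=\lim_n\ms y_n,\qquad \|y\|=\sum_jm_j|y_j| .
\]
If $M_\infty<\infty$, then $\ms y\in(-\infty,\infty]$ is defined for every non-decreasing sequence $y$. Moreover $\sum_jm_j\sup_{[0,T]}|V_j|$ has finite mean, so $\ms V$ is a continuous process. Call a process $A$ \emph{admissible} if it is adapted, $A(0)=\ms x$, and its paths are continuous non-increasing maps from $[0,\infty)$ to $(-\infty,\infty]$.

\begin{theorem}[Classification]\label{thm:class}
Suppose that all $p_j>0$ and $M_\infty<\infty$.
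\begin{enumerate}[label=(\roman*)]
\item The map $X\mapsto A=\ms{X}-\ms V$ is a bijection, up to indistinguishability, from the solutions onto the admissible processes. It sends $X^\infty$ to the constant process.
\item Let $X$ be a solution and $T>0$. Then $X=X^\infty$ on $[0,T]$, a.s.\ on each of the events
\[
\Big\{\liminf_n m_nq_nL_n(T)=0\Big\}\quad\text{and}\quad\Big\{\lim_nX_n(t)=\infty\text{ for all }t\le T\Big\}.
\]
\end{enumerate}
\end{theorem}

One may read $-dA$ as a force applied at infinite rank. Any such force is allowed, and it determines the solution. By part (ii), a solution can leave $X^\infty$ only if infinitely many particles accumulate in a bounded region. Part (ii) also shows that \eqref{eq:L2} gives uniqueness without any condition on the initial data.

\begin{theorem}[Lifetime]\label{thm:life}
In the homogeneous model with $p\le1/2$, let
\[
T^*=\liminf_{n\to\infty}\frac{(x_n^+)^2}{4(q-p)n}\quad\text{if }p<\tfrac12,\qquad
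T^*=\liminf_{n\to\infty}\frac{(x_n^+)^2}{2\log n}\quad\text{if }p=\tfrac12 .
\]
Then a.s.\ $X^\infty$ exists on $[0,T^*)$. If there is a solution on $[0,\zeta]$, then $\zeta\le T^*$ a.s.
\end{theorem}

\begin{corollary}\label{cor}
Let $p_j\equiv p\in[0,1)$. Pathwise uniqueness holds for all initial data if $p\le1/2$, and fails for all initial data if $p>1/2$. A solution on $[0,\infty)$ exists
\begin{enumerate}[label=(\roman*)]
\item for $p<1/2$, if and only if $x_n/\sqrt n\to\infty$ a.s.;
\item for $p=1/2$, if and only if $x_n/\sqrt{\log n}\to\infty$ a.s.;
\item for $p>1/2$, always.
\end{enumerate}
\end{corollary}

\begin{proof}
With $r=p/q$ we have $\alpha_j=1+r+\dots+r^{j-1}$. In the three cases, $\ell_n\sim(1-r)n$, $\ell_n\sim\log n$ and $\ell_\infty<\infty$, respectively.
\end{proof}

\begin{remark}
The transition can be resolved inside $p_j\to1/2$. The masses $m_j=j^{-\beta}$ correspond to $p_j=\frac12+\frac\beta{4j}+O(j^{-2})$, and uniqueness holds exactly when $\beta\le1$. For $\beta=1$, a solution exists exactly when $x_n/\sqrt{\log\log n}\to\infty$.
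\end{remark}

\begin{remark}
The condition in Corollary \ref{cor}(ii) says that $\sum_je^{-c(x_j^+)^2}<\infty$ for \emph{every} $c>0$, as in \cite{Sar1}. At $p=1/2$, the hypothesis of \cite[Corollary 2.13(ii)]{BBR} has to be read in this way. A single $c$ is not enough, since $x_n=\sqrt{2\log n}$ gives $T^*=1$.
\end{remark}

\begin{remark}
We do not decide whether the solution extends to the instant $T^*$ itself. Coefficients violating \eqref{eq:standing} and two-sided systems are not treated.
\end{remark}

\section{Pointwise estimates and approximative solutions}\label{sec:ptw}

The results of this section hold path by path. Let $N<\infty$, and let $U:[0,\infty)\to\RR^N$ be continuous with $U(0)$ ordered. The system \emph{driven by $U$} is defined by P1--P3 with $U_j$ in place of $x_j+V_j$. Its gaps solve a Skorokhod problem in the orthant with reflection matrix $R=\mathrm{Id}-Q$, where $Q_{j+1,j}=p_j$, $Q_{j-1,j}=q_j$, and the other entries of $Q$ vanish. Since all $q_j>0$, the spectral radius of $Q$ is less than one. By \cite{HR}, there is a unique solution. It is non-anticipating and Lipschitz in $U$ for the uniform norm on compact intervals. Adding one function to all the $U_j$ adds it to all the particles.

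Write $f\preceq f'$ if $f'-f$ is non-negative and non-decreasing.

\begin{lemma}[{\cite[Theorems 3.1 and 3.2]{Sar2}}]\label{lem:comp}
Let $(X,L)$ and $(X',L')$ be driven by $U$ and $U'$.
\begin{enumerate}[label=(\roman*)]
\item If $U_j\preceq U'_j$ for all $j$, then $X_j\le X'_j$ for all $j$.
\item If $U_{j+1}-U_j\preceq U'_{j+1}-U'_j$ for all $j<N$, then $L'_j\preceq L_j$ for all $j<N$.
\end{enumerate}
\end{lemma}

In \cite{Sar2} the $p_j$ are positive. The general case follows by taking limits, because $L$ is the fixed point of a contraction that depends continuously on $Q$.

For $s\ge0$, let $P^{n,s}$ be the $n$-particle system driven by $\{\sigma_j(B_j(s+\cdot)-B_j(s))\}_{j\le n}$. It has no drift and starts from the packed configuration $(0,\dots,0)$. Put $P^n=P^{n,0}$.

\begin{lemma}\label{lem:bounds}
In (i) and (ii), let $X$ be a solution with $N\le\infty$ particles, and let $j\le n\le N$ be integers.
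\begin{enumerate}[label=(\roman*)]
\item $X_j\le X^n_j$ and $L^n_j\preceq L_j$.
\item $X_j(s+t)\le X_n(s)+t\sup_i|g_i|+P^{n,s}_j(t)$ for $s,t\ge0$.
\item If finite systems $Y,Y'$ are driven by $U,U'$, and $U-U'$ is absolutely continuous with derivative $h$, then
\[
\max_j\,(Y_j(t)-Y_j'(t))\le\max_j\,(Y_j(0)-Y'_j(0))^++\int_0^t\max_jh_j(u)^+\,du .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The first $n$ particles of $X$ form the system driven by $x_j+V_j-q_nL_n\mathbf 1_{\{j=n\}}$, so (i) follows from Lemma \ref{lem:comp}. For (ii), restart this system at time $s$ and compare it with $P^{n,s}$ translated by $X_n(s)+t\sup_i|g_i|$. For (iii), compare $Y$ with $Y'$ translated by the right side of the inequality.
\end{proof}

The next lemma is the monotone construction of \cite{Sar1}; see also \cite[Section 8]{BBR}.

\begin{lemma}\label{lem:approx}
If $\inf_NX^N_1(T)>-\infty$, then $X^\infty$ exists on $[0,T]$ and satisfies P1--P3 there. This is the case whenever some solution $X$ exists on $[0,T]$, and then $X\le X^\infty$.
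\end{lemma}

\begin{proof}
We have $q_jL^N_j(T)\le x_j+V_j(T)+p_{j-1}L^N_{j-1}(T)-X^N_1(T)$. By induction on $j$, each $L^N_j(T)$ is bounded in $N$. Since $L^N_j\preceq L^{N+1}_j$, the functions $L^N_j$ converge uniformly on $[0,T]$, and hence so do the $X^N_j$. Properties P1--P3 are preserved by uniform limits. The last assertion follows from Lemma \ref{lem:bounds}(i).
\end{proof}

For the rest of this section assume that all $p_j>0$. A \emph{pushed $n$-particle system} is defined like a solution with $n$ particles, except that $L_n$ may be any continuous non-decreasing adapted process starting at $0$. The first $n$ particles of a larger solution are an example. Since $m_{j+1}p_j=m_jq_j$, for any integrands $a_j$,
\begin{equation}\label{eq:cancel}
\sum_{j\le n}m_ja_j\,(p_{j-1}dL_{j-1}-q_jdL_j)=\sum_{j<n}m_jq_j(a_{j+1}-a_j)\,dL_j-m_nq_na_n\,dL_n .
\end{equation}
In particular,
\begin{equation}\label{eq:sum}
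\ms{X(t)}_k=\ms{x+V(t)}_k-m_kq_kL_k(t),\qquad k\le n .
\end{equation}

\begin{lemma}[Maximum principle]\label{lem:max}
Let $X,X'$ be pushed $n$-particle systems on $[s,T]$ with the same $V$, and let $E_k=\ms{X-X'}_k$. Then
\[
\max_{k\le n}\max_{[s,T]}|E_k|\le\max_{k\le n}|E_k(s)|\vee\max_{[s,T]}|E_n| .
\]
\end{lemma}

\begin{proof}
Put $E_0=0$. By symmetry it suffices to bound $e=\max_k\max_{[s,T]}E_k$. Suppose that $e$ exceeds the right side. Let $k$ be the largest index for which $E_k$ attains the value $e$, and let $t$ be the first time it does so. Then $1\le k<n$ and $t>s$. By \eqref{eq:sum}, $L'_k$ is not constant on any left neighbourhood of $t$, so $X'_k(t)=X'_{k+1}(t)$. At time $t$ we therefore have
\[
0>\frac{E_{k+1}-E_k}{m_{k+1}}=X_{k+1}-X'_{k+1}\ge X_k-X'_k=\frac{E_k-E_{k-1}}{m_k}\ge0,
\]
a contradiction.
\end{proof}

\section{Propagation of influence}\label{sec:prop}

This section contains the two lemmas behind Theorem \ref{thm:inf}. The $p_j\in[0,1)$ are again arbitrary. The first lemma bounds the effect of deleting the particles of rank above $k$.

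\begin{lemma}\label{lem:infl}
There are a constant $C_0=C_0(K)$, and constants $\Gamma_i$ depending only on $i$ and $\{p_j\}$, with the following property. Let $X$ be a solution on $[0,\tau]$ with $N\le\infty$ particles, let $i\le k\le n\le N$ be integers, and let $w\in\RR$. Suppose that $x_j\ge w$ for $k<j\le n$, and that on $[0,\tau]$ the process $L_n$ increases only when $X_n\ge w$. Then for all $\lambda\ge1$ and $t\ge0$,
\begin{equation}\label{eq:infl}
\EE\sup_{s\le t\wedge\tau}\Big(e^{-\lambda X_i(s)}-e^{-\lambda X^k_i(s)}\Big)^2\le\Gamma_i\exp\big(-2\lambda w+7\ell_n+C_0\lambda^2t\big).
\end{equation}
\end{lemma}

To pass from exponentials to positions, we use $X_i\le X^k_i\le X^i_i$ and $y\le e^{\lambda y}-1$ for $y\ge0$. These give
\begin{equation}\label{eq:convert}
0\le X^k_i-X_i\le e^{\lambda X^i_i}\big(e^{-\lambda X_i}-e^{-\lambda X^k_i}\big).
\end{equation}
The second lemma is a criterion for a solution to be the approximative one. Write
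\[
I_n(t)=\min_{0\le s\le t}X_n(s).
\]

\begin{lemma}\label{lem:crit}
Let $X$ be a solution on $[0,\zeta]$, let $T>0$, and let $E\subset\{\zeta\ge T\}$ be an event. Suppose that there are constants $w_n\to\infty$ such that
\[
\liminf_n w_n^2/\ell_n>0\qquad\text{and}\qquad\PP\big(E\cap\{I_n(T)\le w_n\}\big)\to0 .
\]
Then $X=X^\infty$ on $[0,T]$, a.s.\ on $E$.
\end{lemma}

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{lem:infl}]
All processes are stopped at $\tau$. Put $a=e^{-\lambda w}$. Set $X^k_j=+\infty$ for $j>k$, and $L^k_j=0$ for $j\ge k$. For $1\le j\le n$ define
\[
D_j=e^{-\lambda X_j}-e^{-\lambda X^k_j},\qquad dH_j=\lambda\big(e^{-\lambda X_j}dL_j-e^{-\lambda X^k_j}dL^k_j\big),
\]
and let $dH_0=0$. By Lemma \ref{lem:bounds}(i), $D_j\ge0$ and $0\le dH_j\le\lambda e^{-\lambda X_j}dL_j$. Also $D_j(0)\le a$. It\^o's formula and P3 give
\begin{equation}\label{eq:dD}
dD_j=-\lambda\sigma_jD_j\,dB_j+\big(\tfrac12\lambda^2\sigma_j^2-\lambda g_j\big)D_j\,dt+q_j\,dH_j-p_{j-1}\,dH_{j-1}.
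\end{equation}
For $j<n$, the measure $dH_j$ is carried by $\{X_j=X_{j+1}\}$, and $X^k_j\le X^k_{j+1}$. Together with the hypothesis on $L_n$, this gives
\begin{equation}\label{eq:contact}
D_j\le D_{j+1}\quad dH_j\text{-a.e. for }j<n,\qquad D_n\le a\quad dH_n\text{-a.e.}
\end{equation}

\textbf{Step 1: blocks.} Let $1=l_1<\dots<l_d$ be the indices $j\le n$ with $\alpha_j\le2$. Then $d\le2\ell_n$. Put $l_{d+1}=n+1$ and $\mathcal J_b=\{l_b,\dots,l_{b+1}-1\}$. If $j$ and $j+1$ lie in the same block, then $\alpha_{j+1}>2$, so $p_j>0$. We may therefore define weights within each block by
\[
\nu_{l_b}=1,\qquad \nu_{j+1}p_j=\nu_jq_j,\qquad\text{and put}\quad \mathcal M_b=\sum_{j\in\mathcal J_b}\nu_j\ge1 .
\]
The weight $\nu_j$ does not depend on $n$. By \eqref{eq:alpha}, $\nu_{j+1}\alpha_{j+1}=\nu_{j+1}+\nu_j\alpha_j$ within a block. If $j^*$ is the last index of $\mathcal J_b$, it follows that
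\[
\mathcal M_b\le\nu_{j^*}\alpha_{j^*}=\alpha_{l_b}\prod_{l_b<j\le j^*}(1-1/\alpha_j)^{-1}\le2\exp\Big(2\sum_{j\in\mathcal J_b}1/\alpha_j\Big).
\]
Consequently
\begin{equation}\label{eq:product}
\prod_{b\le d}4\mathcal M_b\le8^de^{2\ell_n}\le e^{7\ell_n}.
\end{equation}

\textbf{Step 2: one block.} Put $W_{d+1}\equiv a$ and $W_b(t)=a\vee\max_{s\le t}D_{l_b}(s)$ for $b\le d$. Fix $b\le d$ and set
\[
u_j=(D_j-W_{b+1})^+,\qquad F=\sum_{j\in\mathcal J_b}\nu_ju_j^2,\qquad G=\sum_{j\in\mathcal J_b}\nu_jD_j^2\le2F+2\mathcal M_bW_{b+1}^2 .
\]
Then $F(0)=0$. The function $y\mapsto(y^+)^2$ has a Lipschitz derivative, so It\^o's formula applies to $F$. The singular terms are all non-positive:
\begin{itemize}
\item The terms in $dW_{b+1}$ and $dH_{l_b-1}$ have non-positive coefficients.
\item If $j,j+1\in\mathcal J_b$, the coefficient of $dH_j$ is $2\nu_jq_j(u_j-u_{j+1})$, which is non-positive by \eqref{eq:contact}.
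\item If $j$ is the last index of the block, then $u_j=0$ $dH_j$-a.e., again by \eqref{eq:contact}.
\end{itemize}
Using $u_j\le D_j$ and $\lambda\ge1$ in the remaining terms, we obtain
\[
F(t)\le4K^2\lambda^2\int_0^tG\,ds+Z(t),
\]
where $Z$ is a continuous local martingale with $Z(0)=0$ and $d[Z]\le4K^2\lambda^2FG\,dt$. Let $F^*(t)=\max_{s\le t}F(s)$. By the Burkholder--Davis--Gundy and Young inequalities,
\[
\EE\max_{s\le t}|Z(s)|\le\tfrac12\EE F^*(t)+CK^2\lambda^2\,\EE\int_0^tG\,ds,
\]
with $C$ universal. To make $\EE F^*$ finite, we stop $F$, $G$ and $Z$ when $F$ reaches a high level, and send this level to infinity at the end. For a suitable $C_0=C_0(K)$ and $c=C_0\lambda^2/2$ we get
\[
\EE F^*(t)\le c\int_0^t\big(\EE F^*(s)+\mathcal M_b\,\EE W_{b+1}(s)^2\big)\,ds .
\]
Suppose that $\EE W_{b+1}(t)^2\le\beta e^{2ct}$ for all $t$. Gronwall's lemma then gives $\EE F^*(t)\le\mathcal M_b\beta e^{2ct}$. Since $a\vee D_j\le W_{b+1}+(F/\nu_j)^{1/2}$ for $j\in\mathcal J_b$, we conclude that
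\begin{equation}\label{eq:step}
\EE W_b(t)^2\le4\mathcal M_b\beta e^{2ct},\qquad\EE\max_{s\le t}D_j(s)^2\le(1\vee\nu_j^{-1})\,4\mathcal M_b\beta e^{2ct}.
\end{equation}

\textbf{Step 3: iteration.} Start from $b=d$ and $\beta=a^2$, and apply \eqref{eq:step} down to the block containing $i$. By \eqref{eq:product}, this proves \eqref{eq:infl} with $\Gamma_i=1\vee\nu_i^{-1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Choose $\delta>0$ such that $T/\delta$ is an integer and $14C_0\delta\ell_n\le w_n^2$ for all large $n$. Let $\tau_n=\zeta\wedge\inf\{t:X_n(t)\le w_n\}$ and $\lambda_n=w_n/(C_0\delta)$. Apply Lemma \ref{lem:infl} on $[0,\tau_n]$ with $k=n$, $w=w_n$, $\lambda=\lambda_n$ and $t=\delta$. For large $n$, the right side of \eqref{eq:infl} is at most $\Gamma_ie^{-\lambda_nw_n/2}$. The event $\{\max_{[0,\delta]}X^i_i\le w_n/8\}$ has probability tending to one. Hence, by \eqref{eq:convert},
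\[
\sup_{s\le\delta\wedge\tau_n}\big(X^n_i(s)-X_i(s)\big)\to0\quad\text{in probability}.
\]
Since $\PP(E\cap\{\tau_n<\delta\})\to0$, we have $X=X^\infty$ on $[0,\delta]$, a.s.\ on $E$.

Now let $s<T$ be a multiple of $\delta$. Apply the same argument to $X(s+\cdot)$, conditionally on the event $\{\zeta\ge s\}\in\clf_s$. It shows that, a.s.\ on $E$, the process $X$ agrees on $[s,s+\delta]$ with the approximative solution restarted from $X(s)$. By Lemma \ref{lem:approx}, the latter dominates every solution restarted from $X(s)$. So if $X(s)=X^\infty(s)$, then $X\ge X^\infty$ on $[s,s+\delta]$. The reverse inequality always holds, and induction on $s$ finishes the proof.
\end{proof}

\section{Bounds for packed initial conditions}\label{sec:packed}

We now estimate how far the lowest particle of $P^n$ travels. We first find the order needed for general parameters, and then the constant in the homogeneous model. Both arguments use the scaling relation $P^n(t)\overset{d}{=}\sqrt t\,P^n(1)$ and the following variance bound.

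\begin{lemma}\label{lem:var}
For a finite system with deterministic initial data and arbitrary constant drifts, $\Var X_j(t)\le t\max_i\sigma_i^2$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounds}(iii), replacing $B$ by $B+\int_0^\cdot h$ changes $X_j(t)$ by at most $\sqrt t\,\|h\|_{L^2}\max_i\sigma_i$. Apply the Gaussian Poincar\'e inequality with $B$ replaced by a piecewise linear interpolation. Then let the mesh tend to zero, using Lipschitz continuity in the uniform norm.
\end{proof}

\subsection{General parameters}

\begin{lemma}\label{lem:spread}
There is $c_1=c_1(K)>0$ such that, if $\ell_\infty=\infty$, then for every $t>0$,
\[
\PP\big(P^n_1(t)\le-c_1\sqrt{t\ell_n}\big)\to1\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
By scaling, take $t=1$.

\textbf{Step 1: reduction.} Define $p'_j=1-q'_j\in(p_j,1)$ recursively by $p'_j/q'_j=p_j/q_j+1/\alpha'_j$, where $\alpha'$ is the sequence \eqref{eq:alpha} for the new parameters. Then $\alpha'_{j+1}=2+(p_j/q_j)\alpha'_j$. By induction $\alpha'_j\le2\alpha_j$, so $\ell'_n\ge\ell_n/2$. If $L_j$ are the local times of $P^n$, then $P^n$ is also the system with parameters $p'$ driven by
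\[
\sigma_jB_j-(p'_{j-1}-p_{j-1})L_{j-1}-(p'_j-p_j)L_j .
\]
By Lemma \ref{lem:comp}(i), it lies below the packed system with parameters $p'$. We may thus assume that all $p_j>0$ and that $\alpha_j\ge2$ for $j\ge2$. Then $M_{j+1}\le2M_j$, and $\log M_n\ge\ell_n-1$ by \eqref{eq:M}. If $M_n\ge2$, we also have $m_j\le M_n/2$ for all $j\le n$.

\textbf{Step 2: one scale.} We claim that there are $c_0>0$ and $\varepsilon\in(0,1/4]$, depending only on $K$, such that
\begin{equation}\label{eq:onescale}
M_l\le\varepsilon M_n\quad\Longrightarrow\quad\EE P^n_l(1)\le-c_0 .
\end{equation}
Write $P_j=P^n_j(1)$ and $\mu_j=m_j/M_n\le1/2$. Let $J$ be an independent random index with law $\mu$. By \eqref{eq:cancel}, no local times appear in It\^o's formula for $\sum_j\mu_jf(P^n_j)$. Taking $f(y)=y,y^2,y^4$ gives
\[
\bar P:=\sum_j\mu_jP_j=\sum_j\mu_j\sigma_jB_j(1),\qquad\EE P_J^2=\sum_j\mu_j\sigma_j^2\le K^2,\qquad\EE P_J^4\le3K^4 .
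\]
Hence
\[
\EE(P_J-\bar P)^2=\sum_j\mu_j(1-\mu_j)\sigma_j^2\ge\frac1{2K^2},\qquad \EE(P_J-\bar P)^4\le48K^4 .
\]
By H\"older's inequality, $\EE|P_J-\bar P|\ge4c_0$ for some $c_0=c_0(K)\in(0,1]$. Set $\varepsilon=(c_0/2K)^2$ and $\eta=\PP(J<l)\le\varepsilon$. Jensen's inequality gives $\EE|P_J-\bar P|\le2\EE|P_J-P_l|$. Since the particles are ordered and $\EE P_J=0$,
\[
2c_0\le\EE|P_J-P_l|=\EE(P_J-P_l)+2\EE[P_l-P_J;J<l]\le-(1-2\eta)\EE P_l+2K\sqrt\eta .
\]
As $2K\sqrt\eta\le c_0$, this proves \eqref{eq:onescale}.

\textbf{Step 3: many scales.} Put $n_0=n$. As long as $\varepsilon M_{n_i}\ge1$, put $n_{i+1}=\max\{l:M_l\le\varepsilon M_{n_i}\}$. Then $M_{n_{i+1}}\ge\varepsilon M_{n_i}/2$. The construction stops at an index $k$ with $(\varepsilon/2)^kM_n<1/\varepsilon$, so $k\ge c(K)\ell_n$ for large $n$. By Lemma \ref{lem:bounds}(ii) with zero drifts,
\[
P^n_{n_{i+1}}\Big(\frac{i+1}k\Big)\le P^n_{n_i}\Big(\frac ik\Big)+P^{n_i,\,i/k}_{n_{i+1}}\Big(\frac1k\Big),\qquad0\le i<k .
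\]
The last terms in these $k$ inequalities are independent. Each has mean at most $-c_0/\sqrt k$ by \eqref{eq:onescale}, and variance at most $K^2/k$ by Lemma \ref{lem:var}. Thus $P^n_1(1)\le P^n_{n_k}(1)$ is bounded above by a random variable with mean at most $-c_0\sqrt k$ and variance at most $K^2$. Chebyshev's inequality completes the proof.
\end{proof}

\subsection{The homogeneous model}\label{ssec:stat}
Here $p_j\equiv p<1/2$ and $\sigma_j\equiv1$. Put $\kappa=q-p$ and $r=p/q$.

Choose $\rho_1,\dots,\rho_{N-1}>0$ and set $\rho_0=\rho_N=0$. Consider the $N$-particle system with drifts
\[
\gamma_j=q\rho_j-p\rho_{j-1}.
\]
Its gaps form a reflected Brownian motion with reflection matrix $R$, covariance matrix $R+R^{\mathsf T}$ and drift $-R\rho$. For such data, the skew-symmetry theorem of Harrison and Williams \cite{HW} states that the product of the exponential laws with rates $\rho_j$ is stationary; see also \cite[Proposition 2.1]{Sar1}. Let $S$ be this system with stationary gaps and a deterministic value $S_1(0)=z_1$. Put
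\[
z_j=z_1+\sum_{i<j}\rho_i^{-1},\qquad\Delta_j(s)=S_j(s)-S_1(s)-(z_j-z_1),\qquad v=\sum_{i<N}\rho_i^{-2}.
\]
For fixed $s$, the $\Delta_j(s)$ are partial sums of independent centred exponential variables. Taking means in the gap equations shows that the $j$th local time has mean $\rho_js$ at time $s$. The equation for $S_1$ then gives
\begin{equation}\label{eq:S1}
\EE S_1(s)=z_1,\qquad\EE|S_1(s)-z_1|\le2\rho_1s+\sqrt s .
\end{equation}
We also have
\begin{equation}\label{eq:Sall}
\EE\max_j|S_j(s)-z_j|\le6\sqrt v+\sqrt s .
\end{equation}
Indeed, Doob's inequality gives $\EE\max_j|\Delta_j(s)|\le2\sqrt v$. Let $S'$ be the system with the same noise and drifts, started from $(z_j)$. By Lemma \ref{lem:bounds}(iii), $|S_1(s)-S'_1(s)|\le\max_j|\Delta_j(0)|$. Lemma \ref{lem:var} and $\EE S_1(s)=z_1$ now yield $\EE|S_1(s)-z_1|\le4\sqrt v+\sqrt s$, and \eqref{eq:Sall} follows.

We use two changes of time, the second with a parameter $T_1>0$ and for $t<T_1$:
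\begin{align}
Y(t)&=\sqrt{1+t}\;S(s), & s&=\log(1+t), & h_j(t)&=\frac{\gamma_j+S_j(s)/2}{\sqrt{1+t}},\label{eq:fwd}\\
Y(t)&=\sqrt{T_1-t}\;S(s), & s&=\log\frac{T_1}{T_1-t}, & h_j(t)&=\frac{\gamma_j-S_j(s)/2}{\sqrt{T_1-t}}.\label{eq:bwd}
\end{align}
In both cases the square of the prefactor is $dt/ds$. By the product rule, $Y$ is therefore the system driven by $Y_j(0)+\tilde B_j(t)+\int_0^th_j$, where the $\tilde B_j$ are independent standard Brownian motions. Its local times are the integrals of the prefactor against those of $S$.

\begin{lemma}\label{lem:lln}
There is $C=C(p)$ such that $\EE|P^N_1(1)+2\sqrt{\kappa N}|\le C\sqrt{\log N}$ for $N\ge2$.
\end{lemma}

For $p=0$, the leading term is the known edge of the GUE spectrum \cite{Bar,GTW}.

\begin{proof}
Take $\rho_j=(1-r^j)\sqrt{(N-j)/\kappa}$ for $1\le j<N$, and $z_1=-2\sqrt{\kappa N}$. We have $q(1-r^j)-p(1-r^{j-1})=\kappa$ and $\rho_j^{-1}=\sqrt{\kappa/(N-j)}+O(r^j)$. Hence, uniformly in $j\le N$,
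\[
\gamma_j=\sqrt{\kappa(N-j)}+O(1),\qquad z_j=-2\sqrt{\kappa(N-j)}+O(1),\qquad v=O(\log N).
\]
By \eqref{eq:Sall}, $\EE\max_j|S_j(0)|=O(\sqrt N)$, and $\EE\max_j|\gamma_j+S_j(s)/2|=O(\sqrt{\log N})$ for $s\le\log(N+1)$. Take $Y$ from \eqref{eq:fwd}, and drive $P^N$ by $\tilde B$. Lemma \ref{lem:bounds}(iii), used in both directions, gives
\[
\EE|P^N_1(N)-Y_1(N)|=O(\sqrt{N\log N}).
\]
By \eqref{eq:Sall}, also $\EE|Y_1(N)-z_1\sqrt{N+1}|=O(\sqrt{N\log N})$. Divide by $\sqrt N$ and use scaling.
\end{proof}

\section{Proof of Theorem \ref{thm:inf}}\label{sec:inf}

\begin{proof}[Proof of part (i)]
Fix $T,\varepsilon>0$. Put
\[
E=\{\zeta\ge T+\varepsilon\},\qquad w_n=\tfrac12c_1\sqrt{\varepsilon\ell_n},\qquad\tau_n=T\wedge\inf\{t:X_n(t)\le w_n\}.
\]
On $E\cap\{I_n(T)\le w_n\}$, Lemma \ref{lem:bounds}(ii) gives
\[
I_1(\zeta)\le X_1(\tau_n+\varepsilon)\le w_n+K\varepsilon+P^{n,\tau_n}_1(\varepsilon).
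\]
By the strong Markov property of $B$, the process $P^{n,\tau_n}$ has the law of $P^n$. By Lemma \ref{lem:spread}, the right side is at most $K\varepsilon-w_n$ with probability tending to one. Since $I_1(\zeta)$ is finite and $w_n\to\infty$, it follows that $\PP(E\cap\{I_n(T)\le w_n\})\to0$.

Lemma \ref{lem:crit} now shows that $X=X^\infty$ on $[0,T]$, a.s.\ on $E$. Letting $T$ and $\varepsilon$ range over the positive rationals gives equality on $[0,\zeta)$. Both processes are continuous on $[0,\zeta]$ by Lemma \ref{lem:approx}, so they also agree at $\zeta$.
\end{proof}

\begin{proof}[Proof of part (ii)]
By Lemma \ref{lem:approx}, a solution exists if and only if
\begin{equation}\label{eq:finite}
\inf_NX^N_1(T)>-\infty\quad\text{a.s.}
\end{equation}
for every $T$. This condition involves only $x$ and $B$, which are independent. By Fubini's theorem we may take $x$ deterministic.

Suppose that $\liminf_n x_n/\sqrt{\ell_n}<c_1\sqrt T$ for some $T$. By Lemma \ref{lem:bounds}(ii),
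\begin{equation}\label{eq:upper}
X^n_1(T)\le x_n+KT+P^n_1(T).
\end{equation}
By Lemma \ref{lem:spread}, the right side tends to $-\infty$ in probability along a subsequence. So \eqref{eq:finite} fails.

Conversely, suppose that $x_n/\sqrt{\ell_n}\to\infty$, and fix $T$. Let $N_b=\min\{n:\ell_n\ge4^b\}$. Then $\ell_{N_b}\le4^b+1$ and $2^{-b}x_{N_b}\to\infty$. Apply Lemma \ref{lem:infl} to $X^{N_{b+1}}$ on $[0,T]$, with
\[
i=1,\qquad k=N_b,\qquad n=N=N_{b+1},\qquad w=x_{N_b},\qquad\lambda=2^b .
\]
For large $b$, the right side of \eqref{eq:infl} is at most $\exp(-3\cdot4^b)$. By Markov's inequality, the Borel--Cantelli lemma and \eqref{eq:convert}, a.s.\ for all large $b$,
\[
0\le X^{N_b}_1(T)-X^{N_{b+1}}_1(T)\le\exp\big(2^bX^1_1(T)-4^b\big).
\]
These bounds are summable. Since $X^N_1(T)$ is non-increasing in $N$, \eqref{eq:finite} holds.
\end{proof}

\section{Proof of Theorems \ref{thm:fin} and \ref{thm:class}}\label{sec:fin}

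Until the last subsection, all $p_j>0$ and $M_\infty<\infty$. Constants $C$ depend only on $K$ and $M_\infty$.

\subsection{The profile of a solution}
We first show that every solution is close to its initial configuration truncated at some level.

\begin{lemma}\label{lem:profile}
Every pushed $n$-particle system satisfies
\[
\EE\sup_{s\le t}\sum_{j\le n}m_j\big(X_j(s)-x_j\wedge I_n(s)\big)^2\le C(t+t^2).
\]
For $X=X^n$, the same bound holds with $x_j$ in place of $x_j\wedge I_n(s)$.
\end{lemma}

\begin{proof}
Put $e_j=X_j-x_j\wedge I_n$ and $F=\sum_{j\le n}m_je_j^2$, so that $F(0)=0$. If $X_j=X_{j+1}$, then $e_{j+1}\le e_j$. Also $e_n\ge0$. By \eqref{eq:cancel}, the local time terms in $dF$ are non-positive.

The non-increasing process $x_j\wedge I_n$ moves only when $X_n=I_n\le x_j$, and then $e_j\le0$. So the terms $-2m_je_j\,d(x_j\wedge I_n)$ are non-positive too. Hence
\[
F(t)\le Ct+C\int_0^t\sqrt F\,ds+Z(t),
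\]
where $Z$ is a continuous local martingale with $Z(0)=0$ and $d[Z]\le CF\,dt$. After localization, $\phi=\EE\sup_{s\le t}F(s)$ satisfies $\phi\le Ct+C(t+\sqrt t)\sqrt\phi$, which gives the bound. For $X^n$ we have $L_n=0$, and the same proof works with $e_j=X^n_j-x_j$.
\end{proof}

The second assertion shows that $X^N_1(T)-x_1$ is bounded in $L^2$. By Lemma \ref{lem:approx}, $X^\infty$ exists on $[0,\infty)$. By Fatou's lemma and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:free}
\sup_{s\le t}\|X^\infty(s)-x\|<\infty\quad\text{a.s., for every }t.
\end{equation}
For any solution $X$, put $I(t)=\lim_nI_n(t)\in(-\infty,\infty]$. In the same way, the first assertion gives random variables $\Xi(t)$ with $\EE\,\Xi(t)^2\le C(t+t^2)$ such that, for all $n\ge0$ (with $M_0=0$),
\begin{equation}\label{eq:tail}
\sup_{s\le t}\sum_{j>n}m_j\,|X_j(s)-x_j\wedge I(s)|\le(M_\infty-M_n)^{1/2}\,\Xi(t).
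\end{equation}

\subsection{Proof of Theorem \ref{thm:class}}

\begin{proof}[Proof of part (ii)]
Lemma \ref{lem:max} with $X'=X^n$, together with \eqref{eq:sum}, gives
\[
\max_{k\le n}\max_{[0,T]}|\ms{X-X^n}_k|\le m_nq_nL_n(T).
\]
This proves the claim on the first event. By Dini's theorem, the second event is $E=\{I(T)=\infty\}$. If the constants $w_n$ tend to infinity slowly enough, then $\PP(E\cap\{I_n(T)\le w_n\})\to0$. Since $\ell_n$ is bounded, Lemma \ref{lem:crit} applies.
\end{proof}

\begin{proof}[Proof of part (i)]
The events $\{\ms x<\infty\}$ and $\{\ms x=\infty\}$ belong to $\clf_0$, so we may treat them separately.

\textbf{Step 1: $A$ is admissible.} Let $X$ be a solution. By \eqref{eq:sum}, $A=\lim_n\ms{X-V}_n$ is adapted and non-increasing. By \eqref{eq:tail}, $A(s)<\infty$ if and only if $\ms{x\wedge I(s)}<\infty$. In that case, for $t\in[s,T]$,
\[
x_1\wedge I(T)\le x_j\wedge I(t)\le x_j\wedge I(s),
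\]
and \eqref{eq:tail} shows that the series $\ms{X(t)}$ converges uniformly on $[s,T]$. So $A$ is continuous on $[s,\infty)$. This settles the case $\ms x<\infty$.

If $\ms x=\infty$, let $\tau=\inf\{t:A(t)<\infty\}$. For $t<\tau$ we have $I(t)=\infty$, so part (ii) gives
\begin{equation}\label{eq:before}
X=X^\infty\quad\text{up to time }\tau .
\end{equation}
If $\tau<\infty$, then $A(\tau)=\infty$ by \eqref{eq:free}. The function $\ms X=M_\infty X_1+\sup_n\sum_{j\le n}m_j(X_j-X_1)$ is lower semicontinuous. Hence $A(t)\to\infty$ as $t\downarrow\tau$, and $A$ is admissible.

Uniform convergence has a further consequence. Suppose that $X,X'$ are solutions on $[s,\infty)$ with $\ms X=\ms{X'}<\infty$ there. Letting $n\to\infty$ in Lemma \ref{lem:max} gives
\begin{equation}\label{eq:stab}
\sup_k\sup_{t\ge s}|\ms{X(t)-X'(t)}_k|\le\|X(s)-X'(s)\| .
\end{equation}

\textbf{Step 2: the case $\ms x<\infty$.} Injectivity follows from \eqref{eq:stab} with $s=0$. Given an admissible $A$, put $\Lambda=A(0)-A$. Let $Y^N$ be the pushed $N$-particle system with $m_Nq_NL_N=\Lambda$, so that
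\begin{equation}\label{eq:YN}
\ms{Y^N}_N=\ms{x+V}_N-\Lambda .
\end{equation}
Fix $T$. Let $J_N(t)=\min_{[0,t]}Y^N_N$, and let $\Xi_N^2$ be the supremum in Lemma \ref{lem:profile} for $Y^N$ on $[0,T]$. Then
\[
M_NJ_N(T)\ge\ms{x\wedge J_N(T)}_N\ge\ms{x+V(T)}_N-\Lambda(T)-M_\infty^{1/2}\,\Xi_N .
\]
So the negative parts $J_N(T)^-$ are bounded in probability. For $t\le T$ we have $|x_j\wedge J_N(t)|\le|x_j|+J_N(T)^-$. Therefore
\begin{equation}\label{eq:ui}
\sup_{t\le T}\sum_{n<j\le N}m_j|Y^N_j(t)|\le\sum_{j>n}m_j\big(|x_j|+J_N(T)^-\big)+(M_\infty-M_n)^{1/2}\,\Xi_N ,
\end{equation}
which tends to zero in probability as $n\to\infty$, uniformly in $N>n$. By \eqref{eq:YN},
\[
\ms{Y^N-Y^n}_n=\sum_{n<j\le N}m_j\big(x_j+V_j-Y^N_j\big).
\]
Lemma \ref{lem:max} and \eqref{eq:ui} now show that each $Y^N_j$ is Cauchy in probability, uniformly on compact intervals. By \eqref{eq:sum}, so are the local times. The limit $X$ is a solution, and \eqref{eq:YN} and \eqref{eq:ui} give $\ms X-\ms V=A$. If $A$ is constant, then $Y^N=X^N$ and $X=X^\infty$.

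\textbf{Step 3: injectivity when $\ms x=\infty$.} By \eqref{eq:free}, $X^\infty$ is sent to $A\equiv\infty$. Let $A$ be admissible, and consider the stopping time $\tau=\inf\{t:A(t)<\infty\}$. By \eqref{eq:before}, a solution with image $A$ equals $X^\infty$ up to $\tau$. We must show that there is exactly one continuation with image $A$. Condition on $\{\tau<\infty\}$ and restart at $\tau$ from $X^\infty(\tau)$. This reduces both injectivity and surjectivity to the case where $A(0)=\infty$ and $A(t)<\infty$ for all $t>0$.

The map $u\mapsto\ms{x\wedge u}$ is an increasing homeomorphism of $\RR$. Define an adapted process $a$ by
\[
\ms{x\wedge a(t)}=A(t)+\ms{V(t)},\qquad t>0 .
\]
Then $a(t)\to\infty$ as $t\downarrow0$. For $u\in\RR$, all entries of $x\wedge u-x\wedge a(t)$ have the same sign. Hence
\begin{equation}\label{eq:project}
\ms y=\ms{x\wedge a(t)}\quad\Longrightarrow\quad\|y-x\wedge a(t)\|\le2\|y-x\wedge u\| .
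\end{equation}
If $X$ has image $A$, then \eqref{eq:tail} and \eqref{eq:project} give
\begin{equation}\label{eq:entrance}
\EE\sup_{0<t\le h}\|X(t)-x\wedge a(t)\|\le C\sqrt h,\qquad h\le1 .
\end{equation}
For two such solutions, the right side of \eqref{eq:stab} has mean at most $2C\sqrt s$. Letting $s\downarrow0$ shows that they coincide.

\textbf{Step 4: surjectivity when $\ms x=\infty$.} We keep the reduction of Step 3. For $s\in(0,1]$, Step 2 gives a solution $X^{(s)}$ on $[s,\infty)$ that starts from $x\wedge a(s)$ and satisfies $\ms{X^{(s)}}-\ms V=A$. A truncation of $x\wedge a(s)$ is also a truncation of $x$. So \eqref{eq:tail} and \eqref{eq:project} give
\begin{equation}\label{eq:entrance2}
\EE\sup_{s\le t\le h}\|X^{(s)}(t)-x\wedge a(t)\|\le C\sqrt h,\qquad s\le h\le1 .
\end{equation}
Combining this with \eqref{eq:stab}, for $s'<s$,
\[
\EE\sup_k\sup_{t\ge s}|\ms{X^{(s')}(t)-X^{(s)}(t)}_k|\le C\sqrt s .
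\]
Along $s=4^{-i}$ these bounds are summable. Thus a.s.\ the partial sums $\ms{X^{(s)}(t)}_k$ converge along this sequence, uniformly in $k$ and in $t\ge h$, for each $h>0$. The limit defines a continuous adapted process $X$ on $(0,\infty)$ with $\ms X-\ms V=A$.

By Fatou's lemma and \eqref{eq:entrance2}, $X$ satisfies \eqref{eq:entrance}. Hence a.s.\ $X_j(t)\to x_j$ as $t\downarrow0$, and we set $X(0)=x$. Define $L_k$ by \eqref{eq:sum}. It is continuous, vanishes at $0$, and makes P1 hold. On compact subsets of $(0,\infty)$, its increments are uniform limits of those of the local times of $X^{(s)}$. So P2 and P3 hold, and $X$ is a solution with image $A$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fin}}
Suppose first that all $p_j>0$. The existence of $X^\infty$ was shown after Lemma \ref{lem:profile}. For $\theta>0$, the process
\[
A_\theta(t)=-\log\big(e^{-\ms x}+\theta t\big)
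\]
is admissible. Let $X^\theta$ be the corresponding solution. For $t>0$, the finite random variable $\ms{X^\theta(t)}=A_\theta(t)+\ms{V(t)}$ is strictly decreasing in $\theta$. So the laws of the $X^\theta$ are pairwise different.

In general, $p_j=0$ implies $\alpha_{j+1}=1$, so only finitely many $p_j$ vanish. Let $j_0$ be the last such index. The particles of rank above $j_0$ form a closed system with positive parameters. Its sequence \eqref{eq:alpha} is $\{\alpha_j\}_{j>j_0}$, so it has finite mass. Each of its solutions extends uniquely to the lower ranks, by solving the system of $j_0+1$ particles whose last driving function is $X_{j_0+1}$. This extension is continuous, so it preserves approximative solutions. The theorem follows from the first case. \qed

\section{Proof of Theorem \ref{thm:life}}\label{sec:life}

As in Section \ref{sec:inf}, we may take $x$ deterministic. By Lemma \ref{lem:approx}, it suffices to show that the decreasing limit of $X^N_1(T)$ is a.s.\ $-\infty$ for $T>T^*$, and a.s.\ finite for $0<T<T^*$. When $p=1/2$, we use the standard fact that a finite system without drift has the law of the order statistics of independent Brownian motions \cite[Section 2]{Sar1}.

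\textbf{Step 1: $T>T^*$.} If $p<1/2$, Lemma \ref{lem:lln} shows that $P^N_1(T)/\sqrt{4\kappa TN}\to-1$ in probability. If $p=1/2$, then $P^N_1(T)$ is distributed as the minimum of $N$ independent centred Gaussian variables of variance $T$. So $P^N_1(T)/\sqrt{2T\log N}\to-1$ in probability. In both cases, \eqref{eq:upper} shows that $X^N_1(T)\to-\infty$ in probability along a subsequence. By monotonicity, the convergence is almost sure.

\textbf{Step 2: $T<T^*$ and $p=1/2$.} Here $\sum_je^{-(x_j^+)^2/(2T)}<\infty$. By the Borel--Cantelli lemma, $\inf_j(x_j+B_j(T))$ is a.s.\ finite. By Lemma \ref{lem:bounds}(iii), $X^N_1(T)+KT$ stochastically dominates this infimum for every $N$. So the limit of $X^N_1(T)$ is a.s.\ finite.

\textbf{Step 3: $T<T^*$ and $p<1/2$.} Choose $T_1>T$ and $\theta\in(0,1)$ with $T_1/\theta^2<T^*$. Take the stationary system of Section \ref{ssec:stat} with $z_1=0$ and $\rho_j=\theta\sqrt{j/\kappa}$ for $j<N$. All constants below are independent of $N$. For $j\le N$,
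\[
\gamma_j\le\theta\sqrt{\kappa j}+C,\qquad\big|z_j-2\theta^{-1}\sqrt{\kappa j}\,\big|\le C .
\]
Moreover $\liminf_j x_j/\sqrt j>2\theta^{-1}\sqrt{\kappa T_1}$. Hence, for some $\varepsilon>0$,
\begin{equation}\label{eq:barrier}
\begin{aligned}
\gamma_j-\tfrac12S_j(s)&\le C+|S_1(s)|+|\Delta_j(s)|-\varepsilon\sqrt j,\\
S_j(0)-x_j/\sqrt{T_1}&\le C+|\Delta_j(0)|-\varepsilon\sqrt j .
\end{aligned}
\end{equation}
The variable $\Delta_j(s)$ is a sum of independent centred exponential variables with total variance at most $C\log(j+1)$. So $\EE\Delta_j(s)^4\le C\log^2(j+1)$, and
\begin{equation}\label{eq:Delta}
\EE\max_j\big(|\Delta_j(s)|-\varepsilon\sqrt j\big)^+\le\sum_{j\le N}\frac{\EE\Delta_j(s)^4}{\varepsilon^3j^{3/2}}\le C .
\end{equation}
Take $Y$ from \eqref{eq:bwd}, and realize $X^N$ with the Brownian motions $\tilde B$. By Lemma \ref{lem:bounds}(iii),
\[
Y_1(T)-X^N_1(T)\le\max_j\big(\sqrt{T_1}\,S_j(0)-x_j\big)^++\int_0^T\max_jh_j(t)^+\,dt+KT .
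\]
By \eqref{eq:S1}, \eqref{eq:barrier} and \eqref{eq:Delta}, the mean of the right side is bounded in $N$. Also $\EE Y_1(T)=0$ by \eqref{eq:S1}. Therefore $\inf_N\EE X^N_1(T)>-\infty$. By monotone convergence, the limit of $X^N_1(T)$ is a.s.\ finite. \qed

\end{document}
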